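\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\greedy}{\textsc{Greedy}}
\newcommand{\distalg}{\textsc{DistMaint}}
\newcommand{\E}{\mathbb{E}}

\title{Edge Coloring of Forests, Analyzed in Hindsight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic edge coloring algorithm keeps a changing graph of maximum degree $\Delta$ properly colored with $\Delta+c$ colors. Its \emph{recourse} counts the old edges whose color it changes. Kaplan, Naori and Sadeh proved that, on a forest under insertions, the greedy algorithm has amortized recourse $O(\frac{1}{c+\sqrt{\Delta}})$. We give a short, self-contained proof of this theorem, for all $\Delta\ge3$, all $0\le c\le\Delta-2$ and every tie-breaking rule. We root the \emph{final} forest and compare each greedy step with a repair performed below the new edge. One induction bounds the cost of this repair, and one geometric series sums the costs. The proof does not compare tree sizes, and it treats $c=0$ like any other value.

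We also shorten the analysis of their randomized algorithm, recovering its tight bounds in both the incremental and the fully dynamic model from the fact that a deletion is an insertion run backwards.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An edge coloring is proper if edges that share a vertex have different colors. A forest of maximum degree $\Delta$ has a proper coloring with $\Delta$ colors. If its edges arrive one at a time and colors are final, however, $2\Delta-1$ colors may be needed~\cite{BMN92}. An algorithm with a palette of $\kappa=\Delta+c$ colors, where $0\le c\le\Delta-2$, must therefore sometimes recolor old edges. The number of such changes is its \emph{recourse}.

Kaplan, Naori and Sadeh~\cite{KNS26} studied two algorithms for this problem. The deterministic algorithm \greedy{} handles each insertion with the least possible recourse. The randomized algorithm \distalg{} keeps the coloring uniformly distributed. They showed that, under insertions, both have amortized recourse that is independent of the number of vertices and tends to zero as $\Delta$ grows.

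Their proof for \greedy{} charges expensive insertions to the smaller of the two linked trees, so it needs a worst-case bound in terms of the size of that tree. For $c\ge1$ such a bound is imported from~\cite{SK26}. For $c=0$ it comes from a multi-level scheme of truncated bicolored paths, with an optimized length for each level. This suggests the following question.

\begin{quote}
\emph{Can the amortized recourse of \greedy{} be bounded directly, by one argument for all palettes, without looking at the sizes of the trees?}
\end{quote}

\medskip\noindent\textbf{\large Our results.}
We show that it can. Theorem~\ref{thm:greedy} is the main deterministic bound of~\cite{KNS26}, with an explicit constant. Its proof, in Section~\ref{sec:det}, rests on two short lemmas. Theorem~\ref{thm:random} gives their tight bounds for \distalg{}, also with a shorter proof. Table~\ref{tab:compare} compares the arguments. We use no external result.

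\begin{table}[h]
\small\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{|l|X|X|}
\hline
Task & In \cite{KNS26} & Here\\
\hline\hline
\greedy{}: one repair & Three separate bounds: for small trees, for $c\ge1$, and for $c=0$ & One induction (Lemma~\ref{lem:repair})\\
\hline
\greedy{}: amortization & Heavy and light insertions, a summation lemma, and deferred charges optimized over two variables & A geometric series and a degree count (Lemma~\ref{lem:blocked})\\
\hline\hline
\distalg{}: invariant & A top-down distribution, three repair lemmas, and a rerooting lemma & One identity (Lemma~\ref{lem:reverse})\\
\hline
\distalg{}: recourse & Separate arguments for the two models, and a potential function & Consequences of one formula (Lemma~\ref{lem:exact})\\
\hline
\end{tabularx}
\caption{\small The ingredients of the original proofs and of ours.}
\label{tab:compare}
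\end{table}

\noindent\textbf{\large Paper organization.}
Sections~\ref{sec:related} and~\ref{sec:prelim} cover earlier work and notation. Section~\ref{sec:overview} states the theorems and explains the ideas. The proofs are in Section~\ref{sec:det} for \greedy{} and in Section~\ref{sec:rand} for \distalg{}; neither section depends on the other. Section~\ref{sec:conclusion} discusses what remains open.

\subsection{Related Work}\label{sec:related}

Both algorithms and both theorems are due to~\cite{KNS26}, whose proofs are the only earlier ones we know. We do not revisit their other results, such as the lower bounds for arbitrary algorithms or the sublinear worst-case bound for $c=0$.

Several of our ingredients also come from that paper. Its Appendix~B.2 gives an edge a color that is in use at both endpoints, and picks the resulting pair of conflicts by averaging over subtrees. This is related to multi-step Vizing chains~\cite{Ber22}, and to steering a repair into a smallest subtree~\cite{SK26}. A geometric series over the ancestors of an edge appears in \cite[Theorem~2.8]{KNS26}, for \distalg{} on forests whose rooting is part of the input. What we add is a repair whose cost decays with depth for \emph{every} coloring, and the observation that the series then applies to \greedy{} on unrooted forests. In Section~\ref{sec:rand}, the recoloring probabilities, the doubling argument and the tight examples are those of~\cite{KNS26}.

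Bounding a sum over edges by orienting a forest is an idea of Chiba and Nishizeki~\cite{CN85}. Flipping a bicolored path is classical, and Carlson, Chen, Feng and Vigoda~\cite{CCFV24} use it to couple uniform edge colorings of trees. For general graphs, Ghaffari and Peng~\cite{GP26} recently obtained constant expected update time with $(1+\epsilon)\Delta$ colors, for fixed $\epsilon$ and sufficiently large $\Delta$.

\subsection{Preliminaries}\label{sec:prelim}

The forest has $n$ vertices and starts with no edges, and its degrees never exceed $\Delta$. The \emph{incremental} model allows only insertions, and the \emph{fully dynamic} model allows deletions as well. Throughout,
\[
\Delta\ge3,\qquad 0\le c\le\Delta-2,\qquad \kappa=\Delta+c,\qquad q=\frac1{\kappa-1}\le\frac12 .
\]
A color is \emph{free} at $v$ if no edge at $v$ has it, and $A(v)$ is the set of free colors. The insertion of $(u,v)$ is \emph{blocked} if $A(u)\cap A(v)=\emptyset$ when it arrives. Coloring the new edge does not count as recourse. Amortized recourse is total recourse divided by the number of updates. In a rooted tree, the \emph{depth} $d(f)$ of an edge $f$ is the distance from the root to its lower endpoint.

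Given a sequence of $m$ insertions, let $F^*$ be the final forest, with each tree rooted arbitrarily. Let $\ell(v)$ be the number of children of $v$ in $F^*$, so $\sum_v\ell(v)=m$. Every insertion has the form $(p,v)$, where $p$ is the parent of $v$ in $F^*$. Its \emph{lower tree} is the tree that contains $v$ just before the insertion, rooted at $v$.

\begin{observation}\label{obs:once}
For every edge $f$ and every $d\ge1$, at most one insertion has $f$ at depth $d$ in its lower tree.
\end{observation}

\begin{proof}
The lower tree of $(p,v)$ contains only $v$ and descendants of $v$ in $F^*$. So $v$ must be the $d$th ancestor of the lower endpoint of $f$, and $v$ determines the insertion.
\end{proof}

\section{Technical Overview}\label{sec:overview}

\subsection{Deterministic Algorithms}

On each insertion, \greedy{} moves to a proper coloring of the new forest that changes as few old edges as possible. Ties are broken arbitrarily.

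\begin{theorem}[{\cite[Theorem 2.1]{KNS26}}]\label{thm:greedy}
For every sequence of $m$ insertions and every tie-breaking rule, the total recourse of \greedy{} is at most $\frac{11m}{c+\sqrt\Delta}$.
\end{theorem}

The order of this bound is attained under some tie-breaking rule \cite[Theorem~2.2]{KNS26}.

At each step, \greedy{} pays no more than any other repair of its current coloring, even a repair that knows $F^*$. We may therefore always repair in the lower tree, however large it is. By Observation~\ref{obs:once}, it suffices to pay for this repair with charges to the edges that are summable over the depth.

A single bicolored path does not give such charges, since it may run arbitrarily deep. Instead, we give the offending edge the best of all $\kappa-1$ other colors. This creates up to two new conflicts, at most two levels down. Different colors lead into disjoint subtrees, so on average each subtree is entered with probability $q$. An edge at depth $d$ is thus charged in proportion to $q^{\lceil d/2\rceil}$. These charges add up to $O(m/\kappa)$ and cover all but one recoloring per blocked insertion. It then remains to count the blocked insertions, which is a matter of degrees only.

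\subsection{Randomized Algorithms}

Suppose that one of the colors $\alpha,\beta$ is free at $v$ and the other is not. To \emph{flip $\alpha,\beta$ at $v$} is to exchange them along the maximal path from $v$ that uses only these two colors. The coloring stays proper, and a second flip restores it.

In these terms, \distalg{} handles an update of $e=(u,v)$ by designating a \emph{repair endpoint}, say $v$, and proceeding as follows. Flips and free colors refer to the forest without $e$.
\begin{itemize}
\item \emph{Insertion.} Draw $\beta$ uniformly from $A(u)$. If $\beta$ is in use at $v$, draw $\alpha$ uniformly from $A(v)$ and flip $\alpha,\beta$ at $v$. Give $e$ the color $\beta$.
\item \emph{Deletion.} Remove $e$, and let $\beta$ be the color it had. Draw $\alpha$ uniformly from all $\kappa$ colors. If $\alpha$ is in use at $v$, flip $\alpha,\beta$ at $v$.
\end{itemize}
In the \emph{rooted} model, every insertion makes a root the child of a vertex in another tree, and the repair endpoint of any update is the child. In the unrooted model, an insertion between two trees of at most $\Delta$ edges each is repaired at the endpoint of smaller degree. Any other insertion is repaired in the tree with fewer edges. Ties and deletions may follow any rule that depends only on the update sequence.

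\begin{theorem}[{\cite[Theorems 2.7--2.9 and 2.11]{KNS26}}]\label{thm:random}
Fix the update sequence in advance. In both the rooted and the unrooted model, \distalg{} keeps a uniformly random proper coloring, and the following hold.
\begin{enumerate}
\item[(a)] The expected total recourse of $m$ insertions is at most $9m/\Delta$. Some insertion sequences have expected amortized recourse $\Omega(1/\Delta)$.
\item[(b)] In the fully dynamic model, each update has expected recourse at most
\[
\min\{\Delta/c,\ 1+\lceil\log_{\kappa-1}n\rceil\},
\]
where $\Delta/0=\infty$. For $n\ge2\Delta$, some sequences have expected amortized recourse $\Omega(\min\{\Delta/c,\log_{\kappa-1}n\})$.
\end{enumerate}
\end{theorem}

The transition probabilities of a deletion are proportional to those of the opposite insertion. This gives uniformity at once, and it lets us compute the recourse of both operations together.

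\section{Deterministic Algorithms: A Formal Account}\label{sec:det}

In a rooted tree $T$, give each edge $f$ the \emph{weight} $q^{\lceil d(f)/2\rceil}$, and let $W(T)$ be the total weight. We first bound the cost of one repair.

\begin{lemma}[Freeing a color]\label{lem:repair}
Let $T$ be a properly $\kappa$-edge-colored tree whose root $v$ has degree less than $\kappa$, and let $\alpha$ be a color. By recoloring at most $1+2W(T)$ edges, we can obtain a proper coloring in which $\alpha$ is free at $v$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. If $\alpha$ is free at $v$, there is nothing to do. Otherwise let $(v,w)$ be the edge colored $\alpha$, and let $\beta$ be a color free at $v$.

Let $X$ consist of the siblings and the children of $w$. For $x\in X$, let $e_x$ be the edge from $x$ to its parent, and let $T_x$ be the subtree rooted at $x$. Since $x$ is at distance $1$ or $2$ from $v$, the edge $e_x$ has weight $q$, and the weight in $T$ of an edge of $T_x$ is at least $q$ times its weight in $T_x$. The sets $\{e_x\}\cup E(T_x)$ are disjoint, so
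\[
q\sum_{x\in X}\bigl(1+W(T_x)\bigr)\le W(T).
\]
Every $e_x$ touches $(v,w)$, so it has one of the $\kappa-1=1/q$ colors other than $\alpha$. By averaging, there is a color $\gamma\ne\alpha$ such that the set $X_\gamma=\{x\in X: e_x\text{ is colored }\gamma\}$ satisfies
\[
\sum_{x\in X_\gamma}\bigl(1+W(T_x)\bigr)\le W(T).
\]
This set contains at most one sibling $y$ of $w$ and at most one child $z$ of $w$. Recolor
\[
(v,w):\ \alpha\to\gamma,\qquad (v,y):\ \gamma\to\beta,\qquad (w,z):\ \gamma\to\alpha,
\]
skipping the edges that do not exist. Now $\alpha$ is free at $v$, and there is no conflict at $v$ or at $w$. The only possible conflicts are at the vertices $x\in X_\gamma$. Each such $x$ has degree less than $\kappa$ in $T_x$, so by induction we can recolor $T_x$ to free the new color of $e_x$ at $x$. The result is proper. Counting $(v,w)$, the edges $e_x$ and the recursive repairs, the number of recolored edges is at most
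\[
1+\sum_{x\in X_\gamma}\bigl(1+1+2W(T_x)\bigr)\le1+2W(T).\qedhere
\]
\end{proof}

Next we count the insertions that need a repair.

\begin{lemma}[Blocked insertions]\label{lem:blocked}
Whichever proper colorings are maintained, the number $B$ of blocked insertions among $m$ insertions is at most $\frac{4m}{c+\sqrt\Delta}$.
\end{lemma}

\begin{proof}
Consider an insertion $(p,v)$, where $p$ is the parent in $F^*$, and let $a=|A(p)|$ just before it. If the insertion is blocked, these $a$ colors all appear on edges from $v$ to its children, so $\ell(v)\ge a$. Since $\sum_v\ell(v)=m$, for every $t>0$ at most $m/t$ blocked insertions have $a\ge t$. We always have $a\ge c+1$, and hence $B\le m/(c+1)$.

Now take $t=\sqrt\kappa$, and count the insertions with $a<t$. The successive edges at a vertex $p$ arrive when $|A(p)|$ equals $\kappa,\kappa-1,\kappa-2,\dots$. At most a $t/\kappa$ fraction of the list $\kappa,\kappa-1,\dots,1$ is below $t$, and the same holds for every prefix because the list decreases. The degrees in $F^*$ sum to $2m$, so at most $2mt/\kappa$ insertions have $a<t$. Hence $B\le m/t+2mt/\kappa=3m/\sqrt\kappa$.

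Together, the two bounds give $(c+\sqrt\Delta)B\le m+3m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
An insertion that is not blocked costs \greedy{} nothing. For a blocked insertion $(p,v)$ with lower tree $T$, one option is to pick $\alpha\in A(p)$, free it at $v$ by Lemma~\ref{lem:repair}, and give it to the new edge. So \greedy{} pays at most $1+2W(T)$. By Observation~\ref{obs:once}, the total weight of a fixed edge over all lower trees is at most
\[
\sum_{d\ge1}q^{\lceil d/2\rceil}=\frac{2q}{1-q}=\frac2{\kappa-2}.
\]
Therefore
\begin{equation}\label{eq:main}
\text{total recourse}\ \le\ B+\frac{4m}{\kappa-2}.
\end{equation}
Since $\Delta\ge3$, we have $c+\sqrt\Delta\le\sqrt3\,(\kappa-2)$, so the last term is at most $7m/(c+\sqrt\Delta)$. Lemma~\ref{lem:blocked} completes the proof.
\end{proof}

\section{Randomized Algorithms: A Formal Account}\label{sec:rand}

\subsection{The Distribution Invariant}

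Fix an edge $e=(u,v)$ with repair endpoint $v$, and let $G$ be the forest without $e$. Let $\Omega$ and $\Omega^+$ be the sets of proper colorings of $G$ and of $G+e$.

\begin{lemma}[Reversibility]\label{lem:reverse}
Inserting $e$ takes the uniform distribution on $\Omega$ to the uniform distribution on $\Omega^+$, and deleting $e$ does the opposite. Started from uniform colorings, the two operations induce the same distribution on pairs $(\sigma,\tau)\in\Omega\times\Omega^+$.
\end{lemma}

\begin{proof}
Let $I(\sigma,\tau)$ be the probability that the insertion turns $\sigma$ into $\tau$, and let $D(\tau,\sigma)$ be the probability that the deletion turns $\tau$ into $\sigma$. Write $a_x=\kappa-\deg_G(x)$ and $\beta=\tau(e)$. Both probabilities vanish except in two cases.
\begin{itemize}
\item The colorings agree on $G$. Then $I=1/a_u$ and $D=a_v/\kappa$.
\item On $G$ they differ by a flip of $\alpha,\beta$ at $v$, for some (necessarily unique) $\alpha$. Then $I=1/(a_ua_v)$ and $D=1/\kappa$.
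\end{itemize}
Thus $D(\tau,\sigma)=\lambda I(\sigma,\tau)$ for all pairs, where $\lambda=a_ua_v/\kappa$. Summing over all pairs gives $|\Omega^+|=\lambda|\Omega|$, so
\[
I(\sigma,\tau)/|\Omega|=D(\tau,\sigma)/|\Omega^+|.
\]
This is the second claim. Summing over $\sigma$, or over $\tau$, gives the first.
\end{proof}

The repair endpoints depend only on the update sequence. By induction, the coloring is therefore uniform after every update.

\subsection{Recourse Analysis}

Let $T$ be the tree of $v$ in $G$, rooted at $v$. Suppose that it has $s$ edges, of which $n_d$ have depth $d$.

\begin{lemma}[Exact recourse]\label{lem:exact}
The recourse $R$ of inserting or deleting $e$ satisfies $\E[R]=\frac1\kappa\sum_{d\ge1}n_d\,q^{d-1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reverse}, it suffices to consider the deletion. Let $e=e_0,e_1,\dots,e_d$ be the path to an edge of depth $d$. That edge is recolored exactly when $\alpha$ is the color of $e_1$ and, for $2\le i\le d$, the edge $e_i$ has the color of $e_{i-2}$. The first condition has probability $1/\kappa$, whatever the coloring. Given the colors of $e_0,\dots,e_{i-1}$, the color of $e_i$ is uniform over the $\kappa-1$ colors other than that of $e_{i-1}$, because exchanging two of these colors on all edges below $e_{i-1}$ is a bijection. So each remaining condition has conditional probability $q$.
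\end{proof}

Put $\rho=(\Delta-1)q\le1$. Since $n_d\le(\Delta-1)^d$, depth $d$ contributes at most $\rho^d\le1$ to $\E[R]$. Consequently, for every integer $h\ge0$,
\begin{equation}\label{eq:cut}
\E[R]\le h+sq^h/\kappa .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:random}(a)]
In the rooted model, root $F^*$ as the input does. Every repair takes place in the lower tree, so Observation~\ref{obs:once} and Lemma~\ref{lem:exact} bound the expected total by $\frac m\kappa\sum_{d\ge1}q^{d-1}\le2m/\kappa$.

In the unrooted model, first consider insertions that link two trees of at most $\Delta$ edges each. By Lemma~\ref{lem:exact}, each costs at most $(n_1+\Delta q)/\kappa\le(n_1+\frac32)/\kappa$ in expectation. Here $n_1$ is the smaller endpoint degree, so $n_1\le\ell(x)$ for the endpoint $x$ that is the child in $F^*$. These insertions thus cost at most $5m/(2\kappa)$ in total.

For any other insertion, split $\E[R]$ equally among the $s$ edges of $T$. Number the charges to a fixed edge $j=0,1,2,\dots$. After charge $0$ its tree has more than $\Delta$ edges, and each later charge at least doubles the tree. So $s\ge2^{j-1}\Delta$ at charge $j\ge1$. By~\eqref{eq:cut} with $h=j$, charge $j$ is at most $j/s+q^j/\kappa\le(2j+1)/(2^j\Delta)$. These bounds sum to $6/\Delta$, so the expected total over all insertions is at most $9m/\Delta$.

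For tightness, build disjoint paths of three edges, inserting the middle edge last. Each path costs $1/\kappa$ in expectation.
\end{proof}

\begin{remark}
The formula in Lemma~\ref{lem:exact} depends only on the forest, so one could always repair at the endpoint where it is smaller. For this variant, the first paragraph of the proof gives $2m/\kappa$ on unrooted forests too. The next two paragraphs are needed only to cover the original rule.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:random}(b)]
For $c\ge1$ we have $\E[R]\le\sum_{d\ge1}\rho^d=(\Delta-1)/c$. For every $c$, inequality~\eqref{eq:cut} with $h=\lceil\log_{\kappa-1}n\rceil$ gives $\E[R]\le h+1$.

For tightness, build two complete $(\Delta-1)$-ary trees of the largest height $h$ that fits in $n$ vertices. Then $h\ge1$ and $n<4(\Delta-1)^{h+1}\le(\kappa-1)^{4h}$. Alternately insert and delete the edge between the roots, for $n$ updates. By Lemma~\ref{lem:exact}, each of these updates costs $\frac{\kappa-1}{\kappa}\sum_{d=1}^h\rho^d$ in expectation. Since $\rho=1-cq$ and $cq\le\frac12$, we have $\rho^d\ge4^{-cqd}\ge\frac14$ for $d\le\Delta/c$. The cost per update is therefore $\Omega(\min\{\Delta/c,h\})$, and building the trees takes fewer than $n$ updates.
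\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The analysis of \greedy{} needs $\kappa\ge3$ in order for the geometric series to converge. This restriction is necessary, since for $\Delta=\kappa=2$ every algorithm has amortized recourse $\Omega(\log n)$~\cite{KNS26}. We end with two questions.

\begin{enumerate}
\item Kaplan, Naori and Sadeh ask whether better tie-breaking can improve Theorem~\ref{thm:greedy}. By~\eqref{eq:main}, under any rule the total recourse lies between $B$ and $B+O(m/\Delta)$. So the cost of long repairs plays no role in reaching $O(1/\Delta)$. Is there a deterministic rule that blocks only $O(m/\Delta)$ insertions?

\item With deletions there is no single forest to root, and \greedy{} can pay $\Omega(\log_\Delta n)$ per update~\cite{KNS26}. For which restricted classes of fully dynamic sequences does a version of Observation~\ref{obs:once} still hold?
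\end{enumerate}

\end{document}
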